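\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\psum}{\sideset{}{'}\sum}

\begin{document}

\title{The sharp order of the Taylor remainder for branched rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a geometric factor, the largest possible remainder of the order $N$ Taylor expansion of a differential equation driven by a branched $p$-rough path, in terms of bounds on the derivatives of the vector field. For a $\Lip(\gamma)$ vector field with $\gamma>p-1$, the remainder is at most $(C\|f\|\,\|X\|)^{\gamma+1}$, on every interval and in every Banach space. This removes a factor of size $N!^{1-1/p}$ from the best previous estimate.
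\end{abstract}

\section{Introduction}

Lyons' theory of rough paths \cite{lyons} gives a meaning to the equation
\[
dy_t=f(y_t)\,dx_t,\qquad y_0=\xi,
\]
when $x$ has only finite $p$-variation, once $x$ is supplied with iterated integrals up to order $[p]$. Davie \cite{davie} and Friz and Victoir \cite{fv} developed the theory from estimates on the Taylor expansion of $y$. We study how the error of this expansion depends on the order $N$ at which it is truncated.

The terms of the expansion are indexed by rooted trees, as in Butcher's analysis of integration methods \cite{butcher}. A branched rough path, introduced by Gubinelli \cite{gub}, prescribes one integral for each tree and need not obey integration by parts. Geometric rough paths are a special case \cite{hk}, and Cass and Weidner \cite{cw} extend the notion to Banach spaces. Boedihardjo \cite{boe} proves that the integral attached to a tree $\tau$ decays like $(\tau!)^{-1/p}$, where $\tau!$ is the tree factorial. He also shows that the neo-classical inequality \cite{lyons,hh} fails for tree factorials.

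Remainder estimates of a fixed order are given in \cite{gub,rr} for branched rough paths, and in dimension-free form in \cite{bgly} for geometric ones. Agabiti, Bonicelli and Zambotti \cite{abz} treat the order $[p]$ assuming only that the elementary differentials are Lipschitz. For analytic vector fields, convergence of the full series on short intervals is proved in \cite{gub} for regular paths and in \cite{fz} for geometric rough paths. The rate in \cite{fz} requires the $k$th coefficient to grow more slowly than $k!^{1/p}$. The dependence of the remainder on $N$ is studied by Boedihardjo, Lyons and Yang \cite{bly} for geometric rough paths, in terms of the iterated vector fields, and by Yang \cite{yang,yang2} for branched and inhomogeneous rough paths. The closest result to ours is the main theorem of \cite{yang}. For a branched $p$-rough path over $\R^d$ and $f\in\Lip(\gamma)$ with $\gamma>p$, it bounds the remainder of order $N$, the largest integer below $\gamma$, by
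\begin{equation}\label{old}
c_{p,d,\omega(0,T)}\,\frac{N!}{\left(\frac{N+1}{p}\right)!}\,\omega(s,t)^{\frac{N+1}{p}},
\qquad \omega(s,t)=c_{p,d}\|f\|_{\Lip(\gamma)}^p\|X\|^p_{p\text{-var},[s,t]}.
\end{equation}
This is presented there as the optimal order, because the $(N+1)$-fold iterate of $f$ can be as large as $N!$, and the bound on the corresponding iterated integral carries the factor $1/((N+1)/p)!$.

We show that for $p>1$ the order in \eqref{old} is not optimal. The quotient of factorials, which is $N!^{1-1/p}$ up to geometric factors, can be deleted (Theorem \ref{thm:lip}). The resulting estimate holds for all $\gamma>p-1$, and its constant depends neither on the dimension nor on $\omega(0,T)$. We then allow a separate bound on each derivative of $f$, and prove that the remainder is controlled by the largest tree of degree $N+1$, weighted by $(\tau!)^{-1/p}$ (Theorem \ref{thm:tree}). A matching lower bound holds for every $p$ and $N$, already for piecewise linear paths in the plane (Theorem \ref{thm:lower}). We do not determine the best value of the constant that is raised to the power $N+1$.

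\section{Notations and Results}

Fix $p\ge1$, and let $m:=[p]$ be its integer part. We write $x!:=\Gamma(x+1)$. Let $V$ and $E$ be real Banach spaces.

Trees are finite and rooted, and are identified with their vertex sets. For a vertex $v$ of $\tau$, let $k_v$ be the number of its children, and let $\tau_v$ be the tree formed by $v$ and its descendants. The degree $|\tau|$ is the number of vertices, $L(\tau)$ is the number of leaves, and $\tau!:=\prod_v|\tau_v|$. A \emph{ladder} is a tree with one leaf. A \emph{trunk} of $\tau$ is a set $S\subset\tau$ that is closed under passing to the parent. A nonempty trunk is a tree, and $\tau\setminus S$ is a forest. The symbol $\sum'_S$ denotes the sum over trunks other than $\emptyset$ and $\tau$. Functions on trees are extended multiplicatively to forests.

Let $\T_n$ be the set of planar trees of degree $n$, that is, trees in which the children of each vertex are ordered. It has at most $4^{n-1}$ elements. Planarity is only a counting device: a tree with symmetry factor $\sigma(\tau)$ has $\prod_vk_v!/\sigma(\tau)$ planar versions.

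Let $V^{\otimes\tau}$ be the completed projective tensor product of copies of $V$ indexed by the vertices of $\tau$. A \emph{control} is a continuous superadditive function $\omega\geq 0$ on $\{0\le s\le t\le T\}$ that vanishes on the diagonal.

\begin{definition}
A branched $p$-rough path over $V$ controlled by $\omega$ is a family $X^\tau_{s,t}\in V^{\otimes\tau}$, for $|\tau|\le m$ and $0\le s\le t\le T$, that is compatible with isomorphisms of rooted trees and satisfies $\|X^\tau_{s,t}\|\le\omega(s,t)^{|\tau|/p}$ and
\begin{equation}\label{chen}
X^\tau_{s,t}=X^\tau_{s,u}+X^\tau_{u,t}+\psum_S X^{\tau\setminus S}_{s,u}\otimes X^S_{u,t},\qquad s\le u\le t.
\end{equation}
On a forest, $X$ is the tensor product of its values on the components.
\end{definition}

One may take $\omega(s,t)=\|X\|_{p\text{-var},[s,t]}^p$. The family extends uniquely to all trees so that \eqref{chen} holds and $\|X^\tau_{s,t}\|\le C_\tau\,\omega(s,t)^{|\tau|/p}$ for some constants $C_\tau$ \cite[Theorem 7.3]{gub}. The proof is the same for Banach space values: when $|\tau|>m$, the primed sum in \eqref{chen} is by induction a cocycle of size $O(\omega^{|\tau|/p})$, and the sewing lemma applies.

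\begin{definition}
Let $\gamma>0$, $N:=\lceil\gamma\rceil$ and $\alpha:=\gamma+1-N\in(0,1]$. Let $K\subset E$ be open and convex, and let $f:K\to\mathcal L(V,E)$ be of class $C^{N-1}$. We say that $f$ has \emph{bounds $b_0,\dots,b_N$ of order $\gamma$} if, for $x,x'\in K$ and $0\le k<N$,
\[
\|D^kf(x)\|\le k!\,b_k,\qquad \|D^{N-1}f(x)-D^{N-1}f(x')\|\le N!\,b_N\|x-x'\|^\alpha .
\]
Let $|f|_\gamma$ be the least value of $\max_kb_k$.
\end{definition}

Without the factorials this is the usual Lipschitz norm, so $|f|_\gamma\le\|f\|_{\Lip(\gamma)}$.

For $|\tau|\le N$, define $f[\tau]:K\to\mathcal L(V^{\otimes\tau},E)$ as follows. If the subtrees at the root are $\tau_1,\dots,\tau_k$, with $k\geq0$, then
\[
f[\tau](\xi_1\otimes\cdots\otimes\xi_k\otimes\xi):=\frac1{k!}D^kf\big(f[\tau_1]\xi_1,\dots,f[\tau_k]\xi_k\big)\xi .
\]
Thus $\|f[\tau]\|\le b(\tau):=\prod_vb_{k_v}$. For a path $y$ in $K$ and $0\le n\le N$, set
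\[
B^j_{s,t}(x):=\sum_{\tau\in\T_j}f[\tau](x)X^\tau_{s,t},\qquad
R^n_{s,t}:=y_t-y_s-\sum_{j=1}^nB^j_{s,t}(y_s).
\]
When $V=\R^d$, $B^j_{s,t}$ is the familiar sum of $f(\tau)\,(X_{s,t},\tau)/\sigma(\tau)$ over labeled trees of degree $j$. Hence $R^N$ is the remainder estimated in \cite{yang}.

Suppose $\gamma>p-1$, so that $N\ge m$. Following Davie, we call $y:[0,T]\to K$ a \emph{solution} of $dy=f(y)\,dX$ if $\|R^m_{s,t}\|\le\tilde\omega(s,t)^\vartheta$ for some control $\tilde\omega$ and some $\vartheta>1$. The solutions of \cite{gub,yang} have this property. Uniqueness is not needed. In the next two theorems, $X$ is a branched $p$-rough path controlled by $\omega$, and $y$ is any solution.

\begin{theorem}\label{thm:lip}
Let $\gamma>p-1$ and $N=\lceil\gamma\rceil$. There is a constant $C$, depending only on $p$ and $\min\{\gamma,[p]\}$, such that for all $0\le s\le t\le T$,
\begin{equation}\label{lip}
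\|R^N_{s,t}\|\le\big(C\,|f|_\gamma\,\omega(s,t)^{1/p}\big)^{\gamma+1}.
\end{equation}
In particular, $C$ depends only on $p$ when $\gamma\ge[p]$.
\end{theorem}

\begin{remark}
In the setting of \eqref{old}, give $\R^d$ the $\ell^1$ norm. With the coordinatewise norm on $X$ used in \cite{yang}, a control is $d^p\|X\|^p_{p\text{-var},[s,t]}$. Theorem \ref{thm:lip}, with the integer $N$ of \eqref{old} in place of $\gamma$, replaces \eqref{old} by
\[
\|R^N_{s,t}\|\le\Big(C_p\,d\,\max_a\|f_a\|_{\Lip(\gamma)}\|X\|_{p\text{-var},[s,t]}\Big)^{N+1}.
\]
Our theorems also apply to a weakly geometric rough path, through the associated branched rough path \cite{hk}, which has the same Taylor terms.
\end{remark}

\begin{remark}\label{rem:example}
The geometric rate in \eqref{lip} cannot be improved, even for one fixed equation. Let $x_t=t$, $\omega(s,t)=(t-s)^p$, $y_0=0$ and $f(y)=(\cos y^1,\sin y^1)$ on the Euclidean plane. Then $\|f\|_{\Lip(\gamma)}\le2$ for all $\gamma$, and $y^2_t+iy^1_t=\log(1+i\sinh t)$. The zeros of $1+i\sinh t$ are double and lie at $\frac{i\pi}2(1+4k)$, $k\in\mathbb Z$. So for $n\ge2$ the $n$th Taylor coefficient has modulus $\frac2n(\frac2\pi)^n|\sum_k(1+4k)^{-n}|$, and the last factor lies in $[\frac34,\frac54]$. It follows that
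\[
\|R^N_{0,t}\|\ge\frac1{N+1}\Big(\frac{2t}\pi\Big)^{N+1},\qquad 0\le t\le\tfrac14,\quad N\geq1 .
\]
Taking $d$ identical copies of $f$ and $x$ shows that the factor $d$ in the previous remark is needed. For non-integer $\gamma$, a field equal to $(1,|y^1|^\gamma)$ near $0$ shows that the exponent $\gamma+1$ cannot be raised.
\end{remark}

For bounds $b_0,\dots,b_N$ and $1\le n\le N+1$, define
\[
\Lambda_n:=\max_{|\tau|=n}\frac{b(\tau)}{(\tau!)^{1/p}} .
\]

\begin{theorem}\label{thm:tree}
Let $N\ge[p]$ be an integer, and let $f$ have bounds $b_0,\dots,b_N$ of order $N$. Suppose either that $K=E$, or that
\begin{equation}\label{cond}
b_0^{k-1}b_k\le b_1^k\qquad\text{for }2\le k\le[p].
\end{equation}
There is a constant $C_p$, depending only on $p$, such that for all $0\le s\le t\le T$,
\begin{equation}\label{tree}
\|R^N_{s,t}\|\le C_p^{N+1}\,\Lambda_{N+1}\,\omega(s,t)^{\frac{N+1}p}.
\end{equation}
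\end{theorem}

\begin{theorem}\label{thm:lower}
There is a constant $c_p>0$ with the following property. Let $N\ge[p]$, and let $b_0,\dots,b_N$ be positive. Give $V=\R^2$ the $\ell^1$ norm and $E=\R^{N+1}$ the maximum norm. There is a smooth $f$ with bounds $b_0,\dots,b_N$ of order $N$ on a ball $K$ about $0$, and for every small $\varepsilon>0$ there is a piecewise linear path on $[0,1]$ with canonical lift controlled by $\omega(s,t)=\varepsilon^p(t-s)$, such that the solution from $0$ stays in $K$ and
\[
\|R^N_{0,1}\|\ge c_p^{N+1}\,\Lambda_{N+1}\,\omega(0,1)^{\frac{N+1}p}.
\]
If the sequence $k!\,b_k$ is log-convex, one can take $K=E$.
\end{theorem}

\begin{remark}
By Lemma \ref{lem:trees} below, $\Lambda_n$ equals $\max_{|\tau|=n}b(\tau)(L(\tau)/n)^{n/p}$ up to geometric factors. So $p$ affects the order only through trees with few leaves. Here are three cases of \eqref{tree}, with $\epsilon=\omega(s,t)^{1/p}$.
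\begin{enumerate}
\item If $f$ is linear, only ladders contribute. We recover the factorial decay $(C_p\|f\|\epsilon)^{N+1}(N+1)!^{-1/p}\sup_u\|y_u\|$ known from \cite{lyons,bly}.
\item If $\|D^kf\|\le k!\,M\varrho^{-k}$ on $K$ for all $k$, then $\|R^N_{s,t}\|\le\varrho\,(C_pM\epsilon/\varrho)^{N+1}$. So the Taylor series converges to $y_t$ geometrically whenever $C_pM\epsilon<\varrho$.
\item If $\|D^kf\|\le k!^{1+\varsigma}M\varrho^{-k}$ on $E$, with $\varsigma>0$, the same bound holds with the extra factor $N!^{\varsigma}$.
\end{enumerate}
\end{remark}

\begin{remark}
Condition \eqref{cond} is empty for $p<2$, and can always be met by enlarging $b_1$. It cannot simply be omitted when $K\ne E$. Let $p=N=3$, $f(y)=1+y^2$ and $K=(-\eta,\eta)$. Take the canonical lift of $x_t=-t$ on $[0,1]$, and add $t-s$ to the component of the tree with three vertices and two leaves. This rough path is controlled by $t-s$, and $y\equiv0$ is a solution with $R^3_{s,t}=(t-s)^3/3$. But $f$ has bounds $(1+\eta^2,2\eta,1,0)$, for which $\Lambda_4=O(\eta)$.
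\end{remark}

The proofs work with trees throughout. Expanding in words, as in \cite{bly,yang}, loses the factor $N!^{1-1/p}$, because a tree with many branches is then split into factorially many words. We split intervals at their midpoints, as in Gubinelli's recursion for the coefficients \cite[Theorem 7.3]{gub}, and use two further ingredients. The first is a neo-classical inequality for trees, which holds at the midpoint once the tree factorial is replaced by a product over chains (Lemma \ref{lem:neo}). The second is a form of Cauchy's method of majorants that bounds remainders together with coefficients. It shows that the remainder obeys the same recursion as the first omitted term (Lemma \ref{lem:step}).

\section{Proofs}

Below, $C$ and $c$ denote positive constants that depend only on $p$ and $\min\{\gamma,m\}$, and may change from line to line. In Theorems \ref{thm:tree} and \ref{thm:lower} we take $\gamma=N$. Set
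\[
\theta:=2^{-1/p},\qquad \delta:=1-2\theta^{\min\{\gamma,m\}+1}\in(0,1),\qquad \beta:=\frac{2p}{\delta(1-\theta)}.
\]

\begin{notation}
A \emph{chain} is a sequence of vertices, each a child of the preceding one. Define
\[
w(\tau):=\min_{\mathcal P}\prod_{P\in\mathcal P}\frac1{(|P|/p)!},\qquad
r(\tau):=2^{|\tau|}\beta^{|\tau|-1}w(\tau),\qquad
a_n:=\sum_{\tau\in\T_n}b(\tau)r(\tau),
\]
where $\mathcal P$ ranges over the partitions of $\tau$ into chains, and $1\le n\le N+1$.
\end{notation}

Since $x!\le1$ on $[0,1]$, we have $r(\tau)\ge2^{|\tau|}$ when $|\tau|\le m$.

\begin{lemma}\label{lem:neo}
For every tree $\tau$,
\[
\theta^{|\tau|}\psum_Sr(S)\,r(\tau\setminus S)\le\delta\,r(\tau).
\]
\end{lemma}

\begin{proof}
Fix a partition $\mathcal P$ that attains $w(\tau)$, and let $J$ be its number of chains. Given $S$, let $A$ be the set of roots of the components of $\tau\setminus S$. A chain $P\in\mathcal P$ contains at most one vertex of $A$. If it contains $v\in A$, put $i_P:=|P\cap\tau_v|\ge1$; the rest of $P$ then lies in $S$. Otherwise put $i_P:=0$; then $P$ lies in $S$ or in a single component of $\tau\setminus S$. The family $(i_P)$ is not identically zero, and it determines $A$, hence $S$.

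Use the induced partitions into chains to bound $w(S)$ and $w(\tau\setminus S)$. Each vertex of $A$ contributes one factor $\beta^{-1}$, so
\[
\theta^{|\tau|}\frac{r(S)r(\tau\setminus S)}{r(\tau)}\le\prod_{i_P=0}\theta^{|P|}\prod_{i_P>0}\frac{\theta^{|P|}}\beta\binom{|P|/p}{i_P/p}.
\]
The neo-classical inequality of Hara and Hino \cite{hh} states that
\[
\sum_{i=0}^\ell\binom{\ell/p}{i/p}x^{i/p}z^{(\ell-i)/p}\le p\,(x+z)^{\ell/p},\qquad x,z\ge0 .
\]
Apply it with $x=z=\frac12$, use $\theta^{|P|}\le\theta$ in the first product, and sum over all nonzero families $(i_P)$. With $\mu:=p/\beta=\delta(1-\theta)/2$, the result is at most
\[
(\theta+\mu)^J-\theta^J\le\mu J(\theta+\mu)^{J-1}\le\frac\mu{1-\theta-\mu}\le\delta .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:trees}
Let $\tau$ have $n$ vertices and $L$ leaves.
\begin{enumerate}
\item[(i)] $\tau!\ge(n/(eL))^n$ and $w(\tau)\le e^n(L/n)^{n/p}$.
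\item[(ii)] There is a tree $\hat\tau$ with the same multiset $\{k_v\}$ and the following properties. The vertices with $k_v\ge2$ form a trunk $H$, the forest $\hat\tau\setminus H$ consists of $L$ ladders whose sizes differ by at most one, and $\prod_{v\in H}|\hat\tau_v|\le e^{4n}$. In particular, $\hat\tau!\le(2e^4n/L)^n$.
\end{enumerate}
Consequently $a_n\le C^n\Lambda_n$ for $n\le N+1$.
\end{lemma}

\begin{proof}
(i) Joining each non-leaf vertex to one of its children partitions $\tau$ into $L$ chains, of sizes $\ell_1,\dots,\ell_L$. Clearly $\tau!\ge\prod\ell_i!$. Both claims follow from $x!\ge(x/e)^x$, from $\prod\ell_i^{\ell_i}\ge(n/L)^n$, and from $(ep)^{1/p}\le e$.

(ii) If $L=1$, take $\hat\tau=\tau$. Otherwise arrange the vertices with $k_v\ge2$ into a binary tree $H$, filling one level after another. This leaves $1+\sum_{v\in H}(k_v-1)=L$ free places for children. Attach there $L$ ladders of nearly equal sizes and of total size $n-|H|$. If level $h$ of $H$ has $q_h\geq1$ vertices, then $q_h\le2^h\le n$. The subtrees at these vertices are disjoint, so the product of their sizes is at most $(n/q_h)^{q_h}\le\exp\sqrt{nq_h}$. Finally $\sum_h\sqrt{nq_h}\le n/(1-2^{-1/2})\le4n$, and each ladder has at most $2n/L$ vertices.

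Since $b(\hat\tau)=b(\tau)$, parts (i) and (ii) give $b(\tau)w(\tau)\le C^n\Lambda_n$. The last claim follows because $|\T_n|\le4^n$.
\end{proof}

We make two reductions. First, to estimate $R^N_{s_0,t_0}$, use
\[
\phi(t):=\omega(s_0,t)+\eta\,\tilde\omega(s_0,t)+\eta\,(t-s_0),\qquad t\in[s_0,t_0],
\]
as the time variable, and let $\eta\downarrow0$ at the end. By superadditivity, it is enough to estimate $R^N_{0,T}$ under the assumptions
\[
\omega(s,t)=t-s,\qquad \|R^m_{s,t}\|=o(t-s)\ \text{ uniformly}.
\]
Second, we may replace $(f,X^\tau,\omega)$ by $(f/\lambda,\lambda^{|\tau|}X^\tau,\lambda^p\omega)$, for any $\lambda>0$. In Theorem \ref{thm:tree} we may also divide the norm of $E$ by any $\rho>0$. Together these changes replace $b_k$ by $b_k\rho^{k-1}/\lambda$ and divide both sides of \eqref{tree} by $\rho$. If $b_0b_1=0$, then $f$ is constant, and $R^N=R^m$ vanishes because it is additive and $o(t-s)$. Otherwise, in Theorem \ref{thm:lip} and in Theorem \ref{thm:tree} under \eqref{cond}, we can arrange that
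\begin{equation}\label{norm}
b_0=b_1=1,\qquad b_k\le1\quad\text{for }k\le m .
\end{equation}
In Theorem \ref{thm:lip} we take all $b_k$ equal to $1$. We assume \eqref{norm} until further notice.

We use the sewing bound in the following form. Let $\chi\ge\min\{\gamma,m\}+1$ and $Z_{s,t}=o(t-s)$ uniformly. Suppose that
\[
\|Z_{s,t}-Z_{s,u}-Z_{u,t}\|\le\delta M(t-s)^{\chi/p},\qquad u=\tfrac{s+t}2,
\]
whenever $t-s\le\eta$. Repeated bisection gives, for $t-s\le\eta$,
\begin{equation}\label{sew}
\|Z_{s,t}\|\le\delta M(t-s)^{\chi/p}\sum_{\ell\ge0}(2\theta^\chi)^\ell\le M(t-s)^{\chi/p}.
\end{equation}

\begin{lemma}\label{lem:coef}
For every tree $\tau$, $\|X^\tau_{s,t}\|\le2^{-|\tau|}r(\tau)(t-s)^{|\tau|/p}$. Hence $\|B^n_{s,t}(x)\|\le\frac12a_n(t-s)^{n/p}$ for $n\le N$, and $R^n_{s,t}=o(t-s)$ for $m\le n\le N$.
\end{lemma}

\begin{proof}
The first claim is clear for $|\tau|\le m$. For $|\tau|>m$, induction and Lemma \ref{lem:neo} bound the primed sum in \eqref{chen}, at the midpoint, by $\delta\,2^{-|\tau|}r(\tau)(t-s)^{|\tau|/p}$. Now apply \eqref{sew}. The other claims follow.
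\end{proof}

The next lemma is the composition law for Butcher series \cite{butcher,hw}; compare \cite[Lemma 8.3]{gub}. Fix $s\le u\le t$ and $1\le n\le N$. With a formal variable $z$, put
\[
h(z):=\sum_{j=1}^nB^j_{s,u}(y_s)z^j,\qquad
\Phi_k(z):=\sum_{i=0}^{n-1-k}\frac1{k!\,i!}D^{k+i}f(y_s)\big(h(z)^{\otimes i},\,\cdot\,\big),\quad k<n .
\]
For a planar tree $S$ with $|S|\le n$, the map $f[S]$ is a multilinear function, of norm at most one, of the factors $D^{k_v}f/k_v!$, $v\in S$. Let $\sum_jG_{S,j}z^j$ be the result of substituting $\Phi_{k_v}(z)$ for each factor.

\begin{lemma}\label{lem:comp}
With the sum taken over planar trees $S$,
\[
R^n_{s,t}-R^n_{s,u}-R^n_{u,t}=\sum_{1\le|S|\le n}\Big(f[S](y_u)-\sum_{j\le n-|S|}G_{S,j}\Big)X^S_{u,t}.
\]
\end{lemma}

\begin{proof}
A term in the expansion of $G_{S,j}X^S_{u,t}$ is specified by an ordered list of $i_v\ge0$ planar trees at each $v\in S$, of total degree $j$. The restriction $k_v+i_v\le n-1$ is automatic when $|S|+j\le n$. Grafting these trees produces a tree $\tau$ with trunk $S$. There are $\prod_v\binom{k_v+i_v}{i_v}$ ways to interleave the new children with the old ones, and every planar tree with a nonempty trunk arises exactly once in this way. Since $\frac1{k!\,i!}=\binom{k+i}i\frac1{(k+i)!}$ and derivatives are symmetric,
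\[
\sum_{|S|+j\le n}G_{S,j}X^S_{u,t}=\sum_{|\tau|\le n}\ \sum_{S\ne\emptyset}f[\tau](y_s)\big(X^{\tau\setminus S}_{s,u}\otimes X^S_{u,t}\big).
\]
By \eqref{chen}, this equals $\sum_{j\le n}\big(B^j_{s,t}(y_s)-B^j_{s,u}(y_s)\big)$, which is the claim.
\end{proof}

Set $\alpha_n:=1$ for $n<N$, and $\alpha_N:=\alpha$. Since $K$ is convex, $D^{n-1}f$ is $\alpha_n$-H\"older with constant $n!\,b_n$ for $1\le n\le N$.

\begin{lemma}\label{lem:step}
Let $1\le n\le N$ and $s<u\le t$. Put $\epsilon_1:=(u-s)^{1/p}$ and $\epsilon_2:=(t-u)^{1/p}$. Suppose that $\|R^j_{s,u}\|\le a_{j+1}\epsilon_1^{j+1}$ for $0\le j<n$. Then
\[
\|R^n_{s,t}-R^n_{s,u}-R^n_{u,t}\|\le\kappa\sum_{\tau\in\T_{n+1}}b(\tau)\psum_Sr(S)\,r(\tau\setminus S)\,\epsilon_1^{|\tau\setminus S|}\epsilon_2^{|S|},
\]
where $\kappa:=\max\{1,(n/(a_1\epsilon_1))^{1-\alpha_n}\}$.
\end{lemma}

\begin{proof}
Let $Y$ be a vector in a Banach space, with an associated formal series $\sum Y_jz^j$. Say that $Y$ is \emph{dominated to order $J$} by $\sum\mu_jz^j$ if
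\[
\|Y_j\|\le\mu_j\quad(0\le j<J),\qquad \Big\|Y-\sum_{i<j}Y_i\Big\|\le\mu_j\quad(0\le j\le J).
\]
If $Y$ and $Y'$ are dominated to order $J$ by two series, then $Y\otimes Y'$, with the product formal series, is dominated to order $J$ by their product. This follows from
\[
Y\otimes Y'-\sum_{i+i'<j}Y_i\otimes Y'_{i'}=\sum_{i<j}Y_i\otimes\Big(Y'-\sum_{i'<j-i}Y'_{i'}\Big)+\Big(Y-\sum_{i<j}Y_i\Big)\otimes Y'.
\]
The same therefore holds for any multilinear map of norm at most one.

Put
\[
g(z):=\sum_{j=1}^na_j\epsilon_1^jz^j,\qquad F(\xi):=\sum_{k<n}b_k\xi^k+\kappa b_n\xi^n,\qquad h:=y_u-y_s,
\]
and write $[z^j]$ for the coefficient of $z^j$. By the hypothesis and Lemma \ref{lem:coef}, the vector $h$, with the series $h(z)/z$, is dominated to order $n-1$ by $g(z)/z$. The product rule gives, for $1\le i<j\le n$,
\begin{equation}\label{powers}
\Big\|h^{\otimes i}-\sum_{l<j}[z^l]h(z)^{\otimes i}\Big\|\le[z^j]g(z)^i .
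\end{equation}

We claim that for $k<n$ the vector $D^kf(y_u)/k!$, with the series $\Phi_k(z)$, is dominated to order $n-k$ by $F^{(k)}(g(z))/k!$. The bound on the coefficients is immediate, and so is the case $j=0$ of the bound on the remainders. For $1\le j\le n-k$, apply Taylor's formula:
\[
\frac{D^kf(y_u)}{k!}=\sum_{i<j}\frac1{k!\,i!}D^{k+i}f(y_s)(h^{\otimes i},\cdot)+\mathcal E_j .
\]
If $k+j<n$, then $\|\mathcal E_j\|\le\binom{k+j}jb_{k+j}\|h\|^j$. If $k+j=n$, then
\[
\mathcal E_j=\frac1{k!\,(j-1)!}\int_0^1\big(D^{n-1}f(y_s+\lambda h)-D^{n-1}f(y_s)\big)(h^{\otimes(j-1)},\cdot)\,\nu(d\lambda)
\]
for a probability measure $\nu$ of mean $1/j$. Jensen's inequality and $\|h\|\le a_1\epsilon_1$ give
\[
\|\mathcal E_j\|\le\binom njb_n\,j^{1-\alpha_n}\|h\|^{j-1+\alpha_n}\le\binom nj\kappa b_n(a_1\epsilon_1)^j .
\]
In both cases $\|\mathcal E_j\|$ is at most the coefficient of $\xi^j$ in $F^{(k)}(\xi)/k!$, multiplied by $[z^j]g(z)^j$. Adding the contributions \eqref{powers} of the terms with $1\le i<j$ proves the claim.

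Every vertex of a tree $S$ has $n-k_v\ge n+1-|S|$. So the product rule shows that $f[S](y_u)$, with the series $\sum G_{S,j}z^j$, is dominated to order $n+1-|S|$ by $\prod_{v\in S}F^{(k_v)}(g(z))/k_v!$. By Lemmas \ref{lem:coef} and \ref{lem:comp},
\[
\|R^n_{s,t}-R^n_{s,u}-R^n_{u,t}\|\le\sum_{1\le|S|\le n}r(S)\,\epsilon_2^{|S|}\;[z^{n+1-|S|}]\prod_{v\in S}\frac{F^{(k_v)}(g(z))}{k_v!}.
\]
Insert the definition of $a_j$ into $g$, and count graftings as in Lemma \ref{lem:comp}. The right side becomes
\[
\sum_{\tau\in\T_{n+1}}\tilde b(\tau)\psum_Sr(S)\,r(\tau\setminus S)\,\epsilon_1^{|\tau\setminus S|}\epsilon_2^{|S|},
\]
where $\tilde b$ is $b$ with $b_n$ replaced by $\kappa b_n$. A tree of degree $n+1$ has at most one vertex with $n$ children, so $\tilde b(\tau)\le\kappa b(\tau)$.
\end{proof}

\begin{proposition}\label{prop:local}
There is $\epsilon_0\in(0,1]$, depending only on $p$ and $\min\{\gamma,m\}$, such that whenever $\epsilon:=(t-s)^{1/p}\le\epsilon_0$,
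\begin{align}
\|R^j_{s,t}\|&\le a_{j+1}\epsilon^{j+1},\qquad 0\le j<N,\label{loc1}\\
\|R^N_{s,t}\|&\le N^{1-\alpha}a_{N+1}\epsilon^{\gamma+1}.\label{loc2}
\end{align}
\end{proposition}

\begin{proof}
Let $\mathbf A_n(\eta)$ be the statement that \eqref{loc1} holds for all $j<n$ and all intervals of length at most $\eta$.

\emph{Step 1.} Let $m\le n\le N$ and $\eta\le1$. We show that $\mathbf A_n(\eta/2)$ implies
\begin{equation}\label{step}
\|R^n_{s,t}\|\le n^{1-\alpha_n}a_{n+1}\epsilon^{n+\alpha_n}\qquad\text{for }t-s\le\eta .
\end{equation}
Apply Lemma \ref{lem:step} at the midpoint, where $\epsilon_1=\epsilon_2=\theta\epsilon$. As $a_1\ge2$ and $\theta\ge\frac12$, we have $\kappa\le(n/\epsilon)^{1-\alpha_n}$. Lemma \ref{lem:neo} then gives
\[
\|R^n_{s,t}-R^n_{s,u}-R^n_{u,t}\|\le\delta\,n^{1-\alpha_n}a_{n+1}\epsilon^{n+\alpha_n}.
\]
Since $n+\alpha_n\ge\min\{\gamma,m\}+1$, the bound \eqref{step} follows from \eqref{sew}.

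\emph{Step 2.} Let $a^*:=\sum_{j\le m+1}\sum_{\tau\in\T_j}r(\tau)$. By \eqref{norm}, $a_j\le a^*$ for $j\le m+1$. The ladder shows that $a_j\ge2$ for $j\le m$. Put $\epsilon_0:=(ma^*)^{-1/\alpha_m}$ and $\eta_0:=\epsilon_0^p$.

If $\epsilon\le\epsilon_0$, $1\le j\le m$ and $\|R^j_{s,t}\|\le\epsilon^j$, then by Lemma \ref{lem:coef}
\[
\|R^{j-1}_{s,t}\|\le\big(\tfrac12a_j+1\big)\epsilon^j\le a_j\epsilon^j\le\epsilon^{j-1}.
\]
Thus, for $\eta\le\eta_0$, the statement $\mathbf A_m(\eta)$ holds as soon as $\|R^m_{s,t}\|\le\epsilon^m$ on all intervals of length at most $\eta$. This is the case for small $\eta$, because $R^m_{s,t}=o(\epsilon^p)$ and $m\le p$. It is also the case if $\mathbf A_m(\eta/2)$ holds, because \eqref{step} then gives $\|R^m_{s,t}\|\le ma^*\epsilon^{m+\alpha_m}\le\epsilon^m$. Starting from $\eta=2^{-\ell}\eta_0$ with $\ell$ large and doubling, we obtain $\mathbf A_m(\eta_0)$.

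\emph{Step 3.} For $m\le n<N$ we have $\alpha_n=1$, so Step 1 shows that $\mathbf A_n(\eta_0)$ implies $\mathbf A_{n+1}(\eta_0)$. This proves \eqref{loc1}. Step 1 with $n=N$ proves \eqref{loc2}.
\end{proof}

From now on let $\epsilon:=T^{1/p}$. Divide $[0,T]$ into $q:=\lceil(\epsilon/\epsilon_0)^p\rceil$ equal intervals $[t_i,t_{i+1}]$, to each of which Proposition \ref{prop:local} applies. If $\epsilon>\epsilon_0$, then $\|y_T-y_0\|\le qa_1\epsilon_0\le C\epsilon^p$. By Lemmas \ref{lem:trees} and \ref{lem:coef},
\begin{equation}\label{crude}
\|R^N_{0,T}\|\le C\epsilon^p+\sum_{n=1}^NC^n\Lambda_n\epsilon^n\qquad\text{for }\epsilon>\epsilon_0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
All $b_k$ equal $1$, so $\Lambda_n\le1$ and $a_n\le C^n$. Note that $N+1\le2(\gamma+1)$. For $\epsilon\le\epsilon_0$, the theorem follows from \eqref{loc2}. For $\epsilon>\epsilon_0$, it follows from \eqref{crude}: every exponent there is at most $\gamma+1$, so every power of $\epsilon$ is at most $(\epsilon/\epsilon_0)^{\gamma+1}$.
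\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Assume \eqref{cond} first, so that \eqref{norm} holds. Here $\alpha=1$, and $\kappa=1$ in Lemma \ref{lem:step}.

Suppose $\epsilon\le N+1$. Then $q\le C^{N+1}$. Write
\[
R^N_{0,T}=\sum_{i=0}^{q-1}R^N_{t_i,t_{i+1}}+\sum_{i=0}^{q-1}\big(R^N_{t_i,T}-R^N_{t_i,t_{i+1}}-R^N_{t_{i+1},T}\big).
\]
By \eqref{loc2}, each term of the first sum has norm at most $a_{N+1}\epsilon^{N+1}$. By \eqref{loc1}, Lemma \ref{lem:step} applies to each term of the second sum, and Lemma \ref{lem:neo} then bounds it by $2^{N+1}a_{N+1}\epsilon^{N+1}$. Since $a_{N+1}\le C^{N+1}\Lambda_{N+1}$, this proves \eqref{tree}.

Suppose $\epsilon>N+1$. Placing a new root under a tree of degree $n$ leaves $b(\tau)$ unchanged and multiplies $\tau!$ by $n+1$. Hence $\Lambda_{n+1}\ge(n+1)^{-1/p}\Lambda_n$, and $\Lambda_n\epsilon^n$ is nondecreasing for $n\le N+1$. The ladder gives $\Lambda_{m+1}\ge c$, so $\epsilon^p\le C\Lambda_{m+1}\epsilon^{m+1}$. Now \eqref{tree} follows from \eqref{crude}.

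It remains to treat $K=E$ without \eqref{cond}, so we drop \eqref{norm}. We may assume that $m\ge2$, that the $b_k$ are the smallest possible bounds, and that $b_0=1$. Kolmogorov's inequality \cite{kol} states that
\[
\|\varphi^{(k)}\|_\infty\le2\|\varphi\|_\infty^{1-k/n}\|\varphi^{(n)}\|_\infty^{k/n},\qquad 1\le k\le n,
\]
for bounded $\varphi:\R\to\R$ with $\varphi^{(n-1)}$ Lipschitz. Apply it along lines to scalar components of $f$. Polarization costs a factor $k^k/k!\le e^k$, and $n!^{k/n}/k!\le e^n$. Therefore
\begin{equation}\label{kolm}
b_k\le e^{3n}b_n^{k/n},\qquad1\le k\le n\le N .
\end{equation}
Let $b'$ be $b$ with $b_1$ replaced by $\lambda:=\max_{1\le k\le m}b_k^{1/k}$. Then $b'$ satisfies \eqref{cond}. So it suffices to show that $b'(\tau)\le C^{N+1}\Lambda_{N+1}$ whenever $|\tau|=N+1$.

The positive numbers $k_v$ form a partition of $N$. Let the parts smaller than $m$ have sum $lm+j$, with $0\le j<m$. They contribute at most $\lambda^{lm+j}$ to $b'(\tau)$. Replace them by $l$ parts equal to $m$. By \eqref{kolm}, $\lambda\le e^{3n}b_n^{1/n}$ for $m\le n\le N$, so $\lambda^{lm}\le e^{3mN}b_m^l$. Since $N\ge m$, there is now a part $k\ge m$. Replace it by $k+j$, and note that $b_k\lambda^j\le e^{3mN}b_{k+j}$ by \eqref{kolm}. We obtain a partition of $N$ into parts of size at least $2$. It belongs to a tree $\tau'$ of degree $N+1$ with $L(\tau')\ge(N+1)/2$ and $b'(\tau)\le e^{6mN}b(\tau')$. By Lemma \ref{lem:trees}(ii), we may choose $\tau'$ with $\tau'!\le(4e^4)^{N+1}$. Thus $b(\tau')\le C^{N+1}\Lambda_{N+1}$, as required.
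\end{proof}

For a piecewise linear path $x$ in $\R^2$ and a tree $\tau$ with labels in $\{1,2\}$, let $I^\tau_{s,t}$ denote the corresponding scalar component of the canonical lift of $x$.

\begin{lemma}\label{lem:path}
Let $\tau$ be a tree of the form given by Lemma \ref{lem:trees}(ii), with $n$ vertices and $L$ leaves. There are a labeling of $\tau$ and a piecewise linear path $x:[0,1]\to\R^2$, with canonical lift controlled by $C(t-s)$, such that
\[
|I^\tau_{0,1}|\ge c^n(L/n)^{n/p}.
\]
\end{lemma}

\begin{proof}
We use two classical facts about a real polynomial $Q$ of degree at most $D$ that is bounded by $M$ on the cube $[-1,1]^q$. If $q=1$, the coefficient of $\xi^D$ is at most $2^DM$ in modulus. If $Q$ is homogeneous of degree $D$, the same holds for every coefficient. Both are seen by taking the coefficient of $e^{iD\phi}$ in $Q(u\cos\phi+v\sin\phi)$. For the first, take $u=1$ and $v=0$. For the second, this coefficient is $2^{-D}Q(u-iv)$, so $|Q|\le2^DM$ on the unit polydisc, and Cauchy's inequality applies.

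Let $g_0$ be the unit segment in the direction $e_2$. Let $g_{j+1}$ be the commutator, under concatenation and reversal, of the unit segment in the direction $e_1$ with $g_j$. The signature of the loop $g:=g_m$ is $1+\operatorname{ad}_{e_1}^me_2$ plus terms of higher degree. So it vanishes in degrees $1,\dots,m$, and the word $\mathsf w:=1^m2$ has coefficient $1$.

Let $\ell$ be the smallest size of the $L$ ladders of $\tau$, and let $q:=[(\ell-1)/(m+1)]$. In each ladder, label the $q(m+1)$ vertices farthest from the root by the word $\mathsf w^q$, read from the leaf towards the root. The other vertices form a trunk $S$, and receive the label $1$. Each ladder meets $S$ in at most $m+2$ vertices, so $S!\le e^{4n}(m+2)^n$.

Take $\xi_0,\dots,\xi_q\in[-1,1]$. On $[0,\frac12]$, let $x$ run through the loops $\xi_iq^{-1/p}g$, $1\le i\le q$, each at constant speed and in time $1/(2q)$. If $q=0$, let $x$ stay constant there. On $[\frac12,1]$, let $x$ run through the segment $\xi_0e_1$ at constant speed.

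Tree integrals of degree $j$ are linear functions of the signature in degree $j$. By \eqref{chen}, deleting complete loops from $x|_{[s,t]}$ therefore does not change the lift up to degree $m$. What is left of the loops has length at most $Cq^{-1/p}\min\{1,q(t-s)\}\le C(t-s)^{1/p}$, and the last segment contributes at most $2(t-s)$. So the lift is controlled by $C(t-s)$.

Let $Q$ be the coefficient of $\mathsf w^q$ in the signature of $x|_{[0,1/2]}$. If $q\ge1$, it is a homogeneous polynomial of degree $q(m+1)$ in $\xi_1,\dots,\xi_q$. By Chen's identity, the monomial $\prod_i\xi_i^{m+1}$ has coefficient $q^{-q(m+1)/p}$. Since $q(m+1)L\le n$, we can choose $\xi_1,\dots,\xi_q$ so that
\[
|Q|^L\ge2^{-n}q^{-n/p}\ge2^{-n}(L/n)^{n/p}.
\]
If $q=0$, then $Q=1$ and the final bound also holds.

Apply \eqref{chen} to $I^\tau_{0,1}$ with $u=\frac12$. Only trunks labeled entirely by $1$ contribute. They lie in $S$, because $\mathsf w$ ends in $2$. So $I^\tau_{0,1}$ is a polynomial in $\xi_0$ of degree at most $|S|$, in which $\xi_0^{|S|}$ has coefficient $Q^L/S!$. For a suitable $\xi_0$ we get $|I^\tau_{0,1}|\ge2^{-n}|Q|^L/S!$, which proves the lemma.
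\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $n:=N+1$. Take a tree that attains $\Lambda_n$, with $L$ leaves, and let $\tau$ be its rearrangement from Lemma \ref{lem:trees}(ii). By Lemma \ref{lem:trees}(i),
\begin{equation}\label{Lam}
\Lambda_n\le b(\tau)\,(eL/n)^{n/p}.
\end{equation}
Let $\iota$ be the labeling and $x$ the path given by Lemma \ref{lem:path}. Index the coordinates of $E$ by the vertices of $\tau$, and consider the system
\[
dy^v=\varepsilon'f^v(y)\,dx^{\iota(v)},\qquad y_0=0 .
\]
Here $\varepsilon'=c\varepsilon$ is chosen so that the lift of $\varepsilon'x$ is controlled by $\varepsilon^p(t-s)$.

For a leaf $v$, put $f^v:=b_0$. For a vertex $v$ with children $v_1,\dots,v_k$, $k\geq1$, put
\[
f^v(y):=b_k\,y^{v_1}\cdots y^{v_k}.
\]
The derivative $D^jf^v$ vanishes for $j>k$, has norm $k!\,b_k$ for $j=k$, and vanishes at $0$ for $j<k$. Since all $b_j$ are positive, $f$ has the required bounds on a small ball.

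If $M_j:=j!\,b_j$ is log-convex, let $\nu:=M_k/M_{k-1}$ and use instead
\[
f^v(y):=M_k\nu^{-k}\prod_{i=1}^k\sin(\nu y^{v_i}/k).
\]
Then $\|D^jf^v\|\le M_k\nu^{j-k}\le M_j$ on all of $E$, for $0\le j\le N$.

In both cases $f^v(y)=(c_v+o(1))\prod_iy^{v_i}$ as $y\to0$, with $c_v\ge e^{-k_v}b_{k_v}$. Induction from the leaves gives, uniformly in $t$ as $\varepsilon\to0$,
\[
y^v_t=(\varepsilon')^{|\tau_v|}\Big(I^{\tau_v}_{0,t}\prod_{v'\in\tau_v}c_{v'}+o(1)\Big).
\]
In particular $y$ stays in $K$ for small $\varepsilon$. Every monomial in the Taylor series of $f^v$ at $0$ is divisible by $\prod_iy^{v_i}$. So another induction from the leaves shows that the $v$-coordinate of $f[\tau'](0)$ vanishes whenever $|\tau'|<|\tau_v|$. The root coordinate of $R^N_{0,1}$ therefore equals that of $y_1$. For small $\varepsilon$, Lemma \ref{lem:path} and \eqref{Lam} give
\[
\|R^N_{0,1}\|\ge\tfrac12(\varepsilon')^ne^{-n}b(\tau)\,|I^\tau_{0,1}|\ge c^n\Lambda_n\varepsilon^n .\qedhere
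\]
\end{proof}

\end{document}
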